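\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\title{A short proof that optimizing against a best-responding learner is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent who knows how its opponent learns can try to steer that opponent toward favorable actions. Assos, Dagan and Daskalakis proved that, when the opponent best-responds to the history of a repeated general-sum game, finding the best way to do so is NP-hard and admits no FPTAS unless $\mathrm{P}=\mathrm{NP}$. We give a proof that is a few lines long. From a graph we write down two $0/1$ matrices for which the optimal utility over $T$ rounds is exactly $\max\{T-\tau,0\}$, where $\tau$ is the size of a minimum vertex cover. The only outside fact needed is the NP-completeness of Vertex Cover. Applied to general set systems, the same formula shows that for every fixed $\delta>0$ it is hard to come within $(1-\delta)T$ of the optimal utility.
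\end{abstract}

\section{Introduction}

A learning algorithm is predictable, since its next move is determined by what it has seen. A seller facing an automated bidder, for instance, can choose today's prices for their effect on tomorrow's bids. Planning of this kind can be very profitable \citep{braverman,deng}, so one would like to know whether a good plan can be computed efficiently.

\paragraph{Setting.} An \emph{optimizer} with $n$ actions and a \emph{learner} with $m$ actions play for $T$ rounds. If they play $a$ and $b$ in some round, the optimizer receives $A[a,b]$ and the learner receives $B[a,b]$. The optimizer knows both matrices and the learner's algorithm, and chooses a sequence of pure actions $x(1),\dots,x(T)$.

\paragraph{General-sum games.} \citet{add} showed that the optimizer's problem is NP-hard when the learner runs the Best-Response algorithm, also called fictitious play \citep{brown}. Their reduction makes the two players walk together along a Hamiltonian cycle, with extra learner actions that punish a repeated visit. Both directions are verified by an induction that tracks the cumulative reward of every learner action. Later hardness proofs, discussed in Section~\ref{sec:related}, were designed for stronger conclusions. We return to the original theorem.

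\begin{question}
Is there an immediate reason why optimizing against a best-responding learner is hard?
\end{question}

\subsection{Preliminaries}

We write $\mathbf{1}\{E\}$ for the indicator of a condition $E$. The learner's actions $b_1,\dots,b_m$ come in a fixed order. The model below is that of \citet{add}.

\begin{definition}[Historical rewards]
The historical reward of $b_j$ at the start of round $t$ is $h_j(t)=\sum_{s<t}B[x(s),b_j]$. In particular, $h_j(1)=0$.
\end{definition}

\begin{definition}[Best-Response algorithm]
In round $t$ the learner plays $y(t)=b_j$, where $j$ is the smallest index that maximizes $h_j(t)$.
\end{definition}

\begin{definition}[Utility of the optimizer]
A sequence $x(1),\dots,x(T)$ has utility $U=\sum_{t=1}^T A[x(t),y(t)]$. The largest utility of any sequence is denoted by $U^*$.
\end{definition}

\subsection{Our results}

\paragraph{The lower bound.} Our contribution is a new proof of the following theorem.

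\begin{theorem}[\citealp{add}; informal]\label{thm:informal}
Computing $U^*$ is NP-hard. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm finds a sequence with $U\ge(1-\epsilon)U^*$ in time polynomial in $n$, $m$, $T$ and $1/\epsilon$.
\end{theorem}

It is restated and proved in Section~\ref{sec:lb} as Theorem~\ref{thm:main}. The proof rests on one observation. If one of the learner's actions always earns the largest possible reward, then the learner only plays actions that have \emph{never} fallen short of that reward. A single bad round therefore eliminates an action for good, and eliminating a given list of actions quickly is a covering problem. There is no induction, no numerical constant to tune, and no appeal to the PCP theorem. The optimizer's reward in a round does not even depend on its own action in that round.

\paragraph{The size of the gap.} Section~\ref{sec:gap} contains two supplements, neither of which is needed for Theorem~\ref{thm:main}. The instances of \citet{add} separate $U^*=T$ from $U^*\le T-1$, and Proposition~\ref{prop:perfect} recovers this feature with the same learner matrix. Proposition~\ref{prop:additive} rules out an additive error of $(1-\delta)T$ for every fixed $\delta>0$. This is best possible, because with rewards in $[0,1]$ every sequence is within $T$ of the optimum.

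\paragraph{Zero-sum games.} \citet{add} also prove a positive theorem, for $B=-A$ and a continuous-time learner that runs the Replicator Dynamics. That proof is already one use of the chain rule, and we claim no improvement on it. We recall it for completeness. The learner plays $y=\nabla\Phi(h)$, where $\Phi(h)=\eta^{-1}\ln\sum_j e^{\eta h_j}$ and $\dot h=-A^\top x$. Hence $\frac{d}{dt}\Phi(h)=-x^\top Ay$, and the optimizer's total reward is $\Phi(h(0))-\Phi(h(0)-TA^\top\bar x)$, where $\bar x$ is its time-averaged strategy. So a constant strategy is optimal, and finding it amounts to maximizing a concave function on the simplex.

\subsection{Related Work}\label{sec:related}

\paragraph{Optimizing against learners.} \citet{braverman} showed how a seller can exploit a mean-based buyer. \citet{deng} studied general games and expressed the optimizer's task as a control problem. Theorem~\ref{thm:informal} was the first hardness result in this line.

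\paragraph{Later lower bounds.} \citet{adr} obtained a gap of $\Omega(T)$ against Multiplicative Weights, starting from the inapproximability of $(1,2)$-TSP. \citet{su} obtained a gap of $cT$, for some constant $c>0$, against a class of mean-based learners that includes Best-Response, even when the optimizer may mix. They reduce from gap Independent Set, using setup, activation and harvesting actions for the optimizer and two kinds of alarm actions for the learner. \citet{overman} proved hardness against the Replicator Dynamics in rank-one games. These works cover learners and mixed strategies that our argument does not.

The closest result is that of \citet[Theorem~8]{abcd}. They show that against Best-Response, even in zero-sum games, it is NP-hard to achieve any constant factor, or an additive error $T^\alpha$ with $\alpha<1$. Their proof is in an appendix that we have not examined, so we compare only with the statement. An example in the same paper, showing that short cyclic strategies can fail, also has a single profitable column that the learner plays only after all the others have been neutralized.

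\paragraph{Teaching.} The idea behind our reduction comes from learning theory. A learner that outputs the first hypothesis consistent with its data performs identification by enumeration \citep{gold}, and finding the fewest examples that rule out all wrong hypotheses is a set cover problem \citep{shinohara,goldman}. What we add is the remark that Best-Response, given a suitable $0/1$ matrix, is exactly such a learner.

\section{A lower bound for general-sum games by elimination}\label{sec:lb}

We use the decision problem of \citet{add}.

\begin{problem}[Optimal Control Discrete Pure, OCDP]
Given $A\in\{0,1\}^{n\times m}$, $B\in[0,1]^{n\times m}$ and positive integers $k,T$, decide whether $U^*\ge k$ against the Best-Response algorithm.
\end{problem}

\begin{problem}[Hitting Set]
We are given a finite set $V$, nonempty subsets $S_1,\dots,S_r\subseteq V$ with $r\ge1$, and a positive integer $q\le|V|$. A \emph{hitting set} is a subset of $V$ that meets each of $S_1,\dots,S_r$, and $\tau$ denotes the smallest size of one. Decide whether $\tau\le q$.
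\end{problem}

When every $S_j$ has two elements, this is the Vertex Cover problem.

\begin{theorem}[\citealp{karp}]
Vertex Cover is NP-complete. Hence Hitting Set is NP-hard.
\end{theorem}

We now state the main result, and give the idea before the proof.

\begin{theorem}\label{thm:main}
OCDP is NP-hard, even when $B$ has entries in $\{0,1\}$ and $T\le n+1$. If $\mathrm{P}\ne\mathrm{NP}$, then:
\begin{enumerate}
\item[(a)] no algorithm running in time polynomial in $n$, $m$ and $k$ distinguishes $U^*\ge k$ from $U^*\le k-1$;
\item[(b)] for each fixed $\epsilon\in(0,1)$, no algorithm running in time polynomial in $n$, $m$ and $T$ always finds a sequence with $U\ge(1-\epsilon)U^*$. In particular, there is no FPTAS.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
The optimizer plays vertices, and the learner plays the first edge not yet covered. When no such edge is left, the learner moves to the only action that pays the optimizer.
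\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an instance of Hitting Set. The optimizer's actions are the elements of $V$. The learner's actions are $S_1,\dots,S_r$ and $S_{r+1}=\emptyset$, in this order. Put
\begin{equation}\label{eq:game}
A[v,S_j]=\mathbf{1}\{S_j=\emptyset\},\qquad B[v,S_j]=\mathbf{1}\{v\notin S_j\}.
\end{equation}
Then $h_j(t)\le t-1$, with equality exactly when $S_j$ contains none of $x(1),\dots,x(t-1)$. Equality always holds for the empty set. Therefore
\begin{equation}\label{eq:first}
\text{in round $t$, the learner plays the first set that contains none of } x(1),\dots,x(t-1).
\end{equation}
So the optimizer is paid in round $t$ if and only if $\{x(1),\dots,x(t-1)\}$ is a hitting set. This is impossible for $t\le\tau$, and it holds for all $t>\tau$ if the optimizer begins by playing a minimum hitting set. Hence
\begin{equation}\label{eq:value}
U^*=\max\{T-\tau,\,0\}.
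\end{equation}
Choose $T=q+1$ and $k=1$. Then $U^*\ge1$ if $\tau\le q$, and $U^*=0$ otherwise, which proves NP-hardness and (a). An algorithm as in (b) would output a sequence of positive utility exactly when $\tau\le q$, and we can compute that utility by simulating the learner. This proves (b).
\end{proof}

As an illustration, take the triangle on $1,2,3$ together with the edge $\{3,4\}$, so that $\tau=2$. Every row of $A$ is $(0,0,0,0,1)$, and
\[
B=\begin{array}{|c|c|c|c|c|c|}
\hline
 & \{1,2\} & \{1,3\} & \{2,3\} & \{3,4\} & \emptyset\\ \hline
1 & 0&0&1&1&1\\ \hline
2 & 0&1&0&1&1\\ \hline
3 & 1&0&0&0&1\\ \hline
4 & 1&1&1&0&1\\ \hline
\end{array}
\]
With $T=4$, the sequence $1,3,3,3$ earns $T-\tau=2$:
\[
\begin{array}{|c|c|c|c|c|}
\hline
t & h(t) & y(t) & x(t) & \text{reward}\\ \hline
1 & (0,0,0,0,0) & \{1,2\} & 1 & 0\\ \hline
2 & (0,0,1,1,1) & \{2,3\} & 3 & 0\\ \hline
3 & (1,0,1,1,2) & \emptyset & 3 & 1\\ \hline
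4 & (2,0,1,1,3) & \emptyset & 3 & 1\\ \hline
\end{array}
\]

\section{The size of the gap}\label{sec:gap}

\subsection{Collecting the reward in every round}

The hard instances of \citet{add} have $k=T$. To obtain this as well, we keep $B$ and change $A$. We reduce from satisfiability of CNF formulas, which is NP-complete \citep{cook,karp}.

\begin{proposition}\label{prop:perfect}
It is NP-hard to distinguish $U^*=T$ from $U^*\le T-1$, even when $A$ and $B$ have entries in $\{0,1\}$ and $T\le n$.
\end{proposition}

\begin{proof}
Take a formula in variables $z_1,\dots,z_d$, with clauses $C_1,\dots,C_r$ viewed as sets of literals. The optimizer's actions are the $2d$ literals. The learner's actions are, in order, the pairs $P_i=\{z_i,\neg z_i\}$ for $i=1,\dots,d$, then the clauses, then $\emptyset$. Define $B$ as in \eqref{eq:game}, so that \eqref{eq:first} holds. Let $T=d+1$ and
\[
A[\ell,P_i]=\mathbf{1}\{\ell\in P_i\},\qquad A[\ell,C_j]=0,\qquad A[\ell,\emptyset]=1.
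\]
If $i\le d$ and $x(s)\in P_s$ for all $s<i$, then the learner plays $P_i$ in round $i$, and the optimizer is paid exactly when $x(i)\in P_i$. So the first $d$ rounds all pay if and only if $x(i)\in P_i$ for every $i\le d$, that is, $x(1),\dots,x(d)$ list a truth assignment. In the last round the learner then plays a falsified clause if there is one, and $\emptyset$ otherwise. Thus $U^*=T$ if the formula is satisfiable, and $U^*\le T-1$ if it is not.
\end{proof}

\subsection{Additive approximation}

Since \eqref{eq:value} is exact, hardness of approximation transfers directly. Hitting Set is Set Cover with the roles of sets and elements exchanged, so the logarithmic inapproximability of Set Cover implies the following. This is the only place where we rely on the PCP theorem.

\begin{theorem}[see \citealp{dinur}]\label{thm:cover}
Unless $\mathrm{P}=\mathrm{NP}$, there is no constant $c$ for which a polynomial-time algorithm always finds a hitting set of size at most $c\tau$.
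\end{theorem}

\begin{proposition}\label{prop:additive}
Fix $\delta\in(0,1)$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm running in time polynomial in $n$, $m$ and $T$ always finds a sequence with $U\ge U^*-(1-\delta)T$, even when $A$ and $B$ have entries in $\{0,1\}$.
\end{proposition}

\begin{proof}
Suppose there is such an algorithm, and fix an integer $c\ge1/\delta$. Run it on the game \eqref{eq:game} for each $T=1,\dots,c|V|+1$, and return the smallest hitting set among the resulting sets $\{x(1),\dots,x(T-1)\}$. In the run with $T=c\tau+1$, Eq.~\eqref{eq:value} gives
\[
U\ge T-\tau-(1-\delta)T=\delta T-\tau>0.
\]
Some round of that run pays, so its first $T-1=c\tau$ actions form a hitting set. The returned set therefore has size at most $c\tau$, and Theorem~\ref{thm:cover} gives $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\section{Conclusion and future directions}

Optimizing against Best-Response is hard because the number of rounds needed to steer the learner to one chosen action can equal the size of a minimum hitting set. This reproves the lower bound of \citet{add} and gives the largest possible linear additive gap.

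The argument uses two features of their model. The optimizer plays pure actions, whereas a mixed action could hit every set in one round. The learner also reacts to a difference of one unit in historical reward, which Multiplicative Weights with a small step size does not. It would be interesting to find an equally short proof without these features, and to determine whether the gap $cT$ of \citet{su} can be raised to $(1-\delta)T$ in their setting.

\begin{thebibliography}{99}

\bibitem[Ahmadi et~al.(2026)]{abcd}
S.~Ahmadi, A.~Blum, D.~Chakarov and M.~Dutz. On the power of deception in repeated games. arXiv:2607.23049, 2026.

\bibitem[Assos et~al.(2024)]{add}
A.~Assos, Y.~Dagan and C.~Daskalakis. Maximizing utility in multi-agent environments by anticipating the behavior of other learners. In \emph{NeurIPS}, 2024. arXiv:2407.04889.

\bibitem[Assos et~al.(2025)]{adr}
A.~Assos, Y.~Dagan and N.~Rajaraman. Computational intractability of strategizing against online learners. In \emph{COLT}, 2025. arXiv:2503.04202.

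\bibitem[Braverman et~al.(2018)]{braverman}
M.~Braverman, J.~Mao, J.~Schneider and S.~M. Weinberg. Selling to a no-regret buyer. In \emph{EC}, 2018.

\bibitem[Brown(1951)]{brown}
G.~W. Brown. Iterative solution of games by fictitious play. In \emph{Activity Analysis of Production and Allocation}. Wiley, 1951.

\bibitem[Cook(1971)]{cook}
S.~A. Cook. The complexity of theorem-proving procedures. In \emph{STOC}, 1971.

\bibitem[Deng et~al.(2019)]{deng}
Y.~Deng, J.~Schneider and B.~Sivan. Strategizing against no-regret learners. In \emph{NeurIPS}, 2019.

\bibitem[Dinur and Steurer(2014)]{dinur}
I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem[Gold(1967)]{gold}
E.~M. Gold. Language identification in the limit. \emph{Information and Control}, 10(5):447--474, 1967.

\bibitem[Goldman and Kearns(1995)]{goldman}
S.~A. Goldman and M.~J. Kearns. On the complexity of teaching. \emph{Journal of Computer and System Sciences}, 50(1):20--31, 1995.

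\bibitem[Karp(1972)]{karp}
R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem[Overman(2026)]{overman}
W.~Overman. Planning against learning in rank-1 games. arXiv:2608.18067, 2026.

\bibitem[Shinohara and Miyano(1991)]{shinohara}
A.~Shinohara and S.~Miyano. Teachability in computational learning. \emph{New Generation Computing}, 8:337--347, 1991.

\bibitem[Su and Vlatakis-Gkaragkounis(2026)]{su}
Y.~Su and E.-V. Vlatakis-Gkaragkounis. The complexity of strategizing against no-regret learners: pure when it is easy, hard even when mixed. arXiv:2610.36261, 2026.

\end{thebibliography}

\end{document}
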